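\documentclass{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\F}{\mathcal F}
\newcommand{\U}{\mathcal U}
\newcommand{\en}{\mathbb N}
\newcommand{\er}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ca}[1]{\operatorname{ca}\left(#1\right)}
\newcommand{\de}[1]{\delta\left(#1\right)}
\newcommand{\ip}[2]{\left\langle#1,#2\right\rangle}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\setsep}{;\,}

\begin{document}

\title[A short proof of the $3$-Schur property]{A short proof that Lipschitz-free spaces over uniformly discrete metric spaces are $3$-Schur}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{46B04; 51F30 (Primary); 46B20 (Secondary)}
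\keywords{Lipschitz-free space; uniformly discrete space; quantitative Schur property; approximation in measure}

\begin{abstract}
We give a short self-contained proof of the theorem of C\'uth and Kalenda that Lipschitz-free spaces over uniformly discrete metric spaces are $3$-Schur, the constant being optimal.
\end{abstract}

\maketitle

\section{Introduction}

Every metric space $M$ embeds isometrically into its Lipschitz-free space $\F(M)$, and much of the theory of these Banach spaces asks how their linear structure reflects the metric. For the \emph{Schur property} (every weakly convergent sequence converges in norm) the answer is known. Kalton \cite[Proposition 4.4]{kalton} established this property when $M$ is \emph{uniformly discrete}, that is, when the distances between distinct points have a positive lower bound. Aliaga, Gartland, Petitjean and Proch\'azka \cite[Theorem C]{p1u} later showed that it characterizes the purely $1$-unrectifiable spaces among the complete ones.

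This note concerns the quantitative form of the property, due to Kalenda and Spurn\'y \cite{qschur}. For a bounded sequence $(x_n)$ in a Banach space $X$ put
$$\ca{x_n}=\inf_{n\in\en}\sup_{k,l\ge n}\norm{x_k-x_l},\qquad
\de{x_n}=\sup_{x^*\in B_{X^*}}\ca{x^*(x_n)}.$$
These quantities vanish exactly for Cauchy and for weakly Cauchy sequences, respectively. The space $X$ is \emph{$c$-Schur} if all its bounded sequences satisfy $\ca{x_n}\le c\,\de{x_n}$.

Examples of $1$-Schur spaces are $\ell_1$ \cite{qschur} and the Lipschitz-free spaces over proper purely $1$-unrectifiable spaces (by \cite[Proposition 17]{petitjean} and \cite[Theorem 3.2]{p1u}). Uniformly discrete spaces behave differently: Kalenda \cite[Example 8.5]{kalenda} found a graph whose Lipschitz-free space is not $c$-Schur for any $c<3$. C\'uth and Kalenda \cite[Theorem 1.1]{CK} then proved the matching upper bound.

\begin{thm}[C\'uth and Kalenda]\label{T:main}
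The space $\F(M)$ is $3$-Schur for every uniformly discrete metric space $M$. No smaller constant works for all such $M$.
\end{thm}

Our aim is to give a simpler proof. The only earlier one known to us, that of \cite{CK}, begins with a series of reductions. It passes to bounded spaces by Kalton's decomposition \cite[Proposition 4.3]{kalton} and a theorem on $\ell_1$-sums \cite[Theorem 7.4]{kalenda}, to integer distances by rounding, to integer-valued functions by Farmer's description of extreme points \cite{farmer}, and to disjoint supports by a gliding hump in $\ell_1$. Norming functions are then glued together, after the pairs of points obstructing this have been sorted into finitely many types and each type has been controlled along a subsequence.

We keep the plan of \cite[Lemma 4.1]{CK}: stabilize norming functions on a finite set, discard small parts of the supports, and extend. The new point is the choice of the finite set, which makes both the reductions and the analysis of types unnecessary. Roughly speaking, we take a finite set $E$ which almost minimizes the limiting mean distance from the supports to $E$. Then most points $z$ of a later support are about as close to $E$ as to any point $x$ of the earlier supports, or closer. If $1$-Lipschitz functions $f$ and $f'$ agree on $E$, then
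$$\abs{f(x)-f'(z)}\le d(x,z)+2d(z,E),$$
and for such $x$ and $z$ the right-hand side is essentially at most $3d(x,z)$.

Section~\ref{sec:aux} makes this precise in two lemmata valid in all metric spaces, and Section~\ref{sec:proof} deduces the theorem. Apart from limits along an ultrafilter, only the following standard facts are used.

\subsection*{Preliminaries on Lipschitz-free spaces}
Scalars are real. Let $(M,d)$ be a metric space with a base point $0$ and at least one other point. The Lipschitz constant $L(\cdot)$ is a norm on the space $\Lip_0(M)$ of Lipschitz functions $f\colon M\to\er$ with $f(0)=0$, and $\F(M)$ is the closed linear span of the evaluations $\delta_x$, $x\in M$, in $\Lip_0(M)^*$. One has $\norm{\delta_x-\delta_y}=d(x,y)$ and $\F(M)^*=\Lip_0(M)$ isometrically, see \cite[Section 2]{CDW}. The \emph{molecules} $(\delta_x-\delta_y)/d(x,y)$, $x\ne y$, are unit vectors, and the supremum of any $f\in\Lip_0(M)$ over them is $L(f)$. By the Hahn--Banach theorem their closed convex hull is therefore $B_{\F(M)}$.

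\section{Auxiliary results}\label{sec:aux}

Throughout this section $(M,d)$ is an arbitrary pointed metric space, $(\nu_n)$ is a sequence of finitely supported probability measures on $M$, and $\ep\in(0,1)$. We fix a free ultrafilter $\U$ on $\en$ and define a finitely additive probability by
$$\nu(A)=\lim_{n\to\U}\nu_n(A),\qquad A\subset M.$$

The first lemma selects the finite set. Finite sets play a related role, for weakly null sequences, in \cite[Lemma 4.5]{kalton} and \cite{ANPP}. The choice of $B$ in the proof is the usual way of setting aside mass which escapes to infinity, familiar from concentration-compactness \cite{lions}.

\begin{lemma}\label{L:finite}
There is a nonempty finite set $E\subset M$ such that for every nonempty finite set $F\subset M$ the set
$$S_F=\{z\in M\setsep d(z,E)>(1+\ep)d(z,F)+\ep\}$$
satisfies $\nu(S_F)<\ep$.
\end{lemma}

\begin{proof}
Choose a bounded set $B\subset M$ with $\nu(B)>\sup\{\nu(A)\setsep A\text{ bounded}\}-\ep/2$. Then
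\begin{equation}\label{eq:B}
\nu(A\setminus B)=\nu(A\cup B)-\nu(B)<\ep/2\quad\text{for every bounded }A\subset M.
\end{equation}
For nonempty finite $E\subset M$ put
$$\Phi(E)=\lim_{n\to\U}\int_B d(z,E)\,\mathrm d\nu_n(z).$$
As $B$ is bounded, $0\le\Phi(E)<\infty$. Fix $E$ with $\Phi(E)<\inf\Phi+\ep^2/2$.

Let $F$ be given. The function $d(\cdot,E)-d(\cdot,E\cup F)$ is nonnegative on $M$ and exceeds $\ep$ on $S_F$. Hence
$$\ep\,\nu(S_F\cap B)\le\Phi(E)-\Phi(E\cup F)<\ep^2/2,$$
so $\nu(S_F\cap B)<\ep/2$. Moreover, $S_F$ is bounded, because each $z\in S_F$ satisfies
$$\ep\, d(z,F)<d(z,E)-d(z,F)\le\max_{x\in F}d(x,E).$$
Thus $\nu(S_F\setminus B)<\ep/2$ by \eqref{eq:B}, and the two estimates give $\nu(S_F)<\ep$.
\end{proof}

The second lemma produces a single function which is close in measure to infinitely many members of a given sequence. The function is defined by McShane's formula \cite{mcshane}.

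\begin{lemma}\label{L:glue}
For every sequence $(f_n)$ in $B_{\Lip_0(M)}$ there is a $(3+2\ep)$-Lipschitz function $g\colon M\to\er$ such that
\begin{equation}\label{eq:close}
\nu_n\big(\{z\in M\setsep\abs{g(z)-f_n(z)}>3\ep\}\big)<\ep
\end{equation}
for infinitely many $n\in\en$.
\end{lemma}

\begin{proof}
Take $E$ from Lemma~\ref{L:finite}. The restrictions $f_n|_E$ form a bounded sequence in $\er^E$, so they converge along $\U$. Hence there is $P\in\U$ such that $\abs{f_m-f_n}\le\ep$ on $E$ for all $m,n\in P$. Since $f_m-f_n$ is $2$-Lipschitz, we get
\begin{equation}\label{eq:E}
\abs{f_m(z)-f_n(z)}\le 2d(z,E)+\ep,\qquad z\in M,\ m,n\in P.
\end{equation}

We choose indices $n_1<n_2<\dots$ in $P$ and finite sets $H_k\subset M$ recursively. At step $k$ let $F_k=\{0\}\cup\bigcup_{j<k}H_j$. The set $\{n\in P\setsep\nu_n(S_{F_k})<\ep\}$ belongs to $\U$, so it is infinite. Pick in it an index $n_k$ larger than the previous ones and put $H_k=(\supp\nu_{n_k})\setminus S_{F_k}$. Then $\nu_{n_k}(M\setminus H_k)<\ep$; in particular $H_k\neq\emptyset$.

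Let $x\in H_j$ and $z\in H_k$. We claim that
\begin{equation}\label{eq:three}
\abs{f_{n_j}(x)-f_{n_k}(z)}\le(3+2\ep)d(x,z)+3\ep.
\end{equation}
This is clear if $j=k$, so by symmetry we may assume $j<k$. Then $x\in F_k$ and $z\notin S_{F_k}$, whence $d(z,E)\le(1+\ep)d(x,z)+\ep$. By \eqref{eq:E},
$$\begin{aligned}
\abs{f_{n_j}(x)-f_{n_k}(z)}&\le\abs{f_{n_j}(x)-f_{n_j}(z)}+\abs{f_{n_j}(z)-f_{n_k}(z)}\\
&\le d(x,z)+2d(z,E)+\ep\le(3+2\ep)d(x,z)+3\ep,
\end{aligned}$$
as claimed. Now define
$$g(z)=\inf\{f_{n_j}(x)+(3+2\ep)d(x,z)\setsep j\in\en,\ x\in H_j\},\qquad z\in M.$$
Each term is at least $f_{n_j}(z)\ge-d(z,0)$. So $g$ is a real-valued infimum of $(3+2\ep)$-Lipschitz functions, and is itself $(3+2\ep)$-Lipschitz. If $z\in H_k$, then $g(z)\le f_{n_k}(z)$ (take $j=k$ and $x=z$), while $g(z)\ge f_{n_k}(z)-3\ep$ by \eqref{eq:three}. Thus \eqref{eq:close} holds for every $n=n_k$.
\end{proof}

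\section{Proof of Theorem~\ref{T:main}}\label{sec:proof}

The upper bound follows by applying Lemma~\ref{L:glue} to norming functions. Optimality is due to Kalenda \cite[Example 8.5]{kalenda}; we include a verification for completeness and claim no novelty for it.

\begin{proof}[Proof of Theorem~\ref{T:main}]
{\tt Step 1.} The $3$-Schur property.

\smallskip

Let $\theta>0$ be such that $d(x,y)\ge\theta$ for distinct $x,y\in M$. By homogeneity it suffices to show that $\de{\mu_n}\ge\frac13$ for every bounded sequence $(\mu_n)$ in $\F(M)$ with $\ca{\mu_n}=1$. Choose $p_n,q_n\ge n$ with $\norm{\mu_{p_n}-\mu_{q_n}}\to1$. The distance of these differences from $B_{\F(M)}$ tends to zero, so there are finite convex combinations of molecules
$$\gamma_n=\sum_i a_{n,i}\frac{\delta_{x_{n,i}}-\delta_{y_{n,i}}}{d(x_{n,i},y_{n,i})}
\qquad\text{with}\qquad\norm{\gamma_n-(\mu_{p_n}-\mu_{q_n})}\to0.$$
Take $f_n\in B_{\Lip_0(M)}$ with $\ip{f_n}{\gamma_n}=\norm{\gamma_n}$, and define probability measures by
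$$\nu_n(A)=\frac12\sum_i a_{n,i}\big(\mathbf 1_A(x_{n,i})+\mathbf 1_A(y_{n,i})\big),\qquad A\subset M.$$
Given $\ep\in(0,1)$, let $g$ be provided by Lemma~\ref{L:glue} and put $g_0=g-g(0)\in\Lip_0(M)$.

Consider an index $n$ satisfying \eqref{eq:close} and write $h=g-f_n$. Then $L(h)\le4+2\ep\le6$ and
$$\ip{g_0-f_n}{\gamma_n}=\sum_i a_{n,i}\frac{h(x_{n,i})-h(y_{n,i})}{d(x_{n,i},y_{n,i})}.$$
If $\abs h\le3\ep$ at both $x_{n,i}$ and $y_{n,i}$, the $i$-th quotient has absolute value at most $6\ep/\theta$. The remaining quotients have absolute value at most $6$, and by \eqref{eq:close} their weights $a_{n,i}$ sum to less than $2\ep$. Hence
\begin{equation}\label{eq:final}
\ip{g_0}{\gamma_n}\ge\norm{\gamma_n}-6\ep/\theta-12\ep\qquad\text{for infinitely many }n.
\end{equation}
Since $\norm{\gamma_n}\to1$, it follows that
$$\begin{aligned}
1-6\ep/\theta-12\ep&\le\limsup_n\ip{g_0}{\gamma_n}=\limsup_n\ip{g_0}{\mu_{p_n}-\mu_{q_n}}\\
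&\le\ca{\ip{g_0}{\mu_n}}\le(3+2\ep)\,\de{\mu_n}.
\end{aligned}$$
Letting $\ep\to0$ gives $\de{\mu_n}\ge\frac13$.

\smallskip

{\tt Step 2.} Optimality.

\smallskip

Let $M$ be the graph with distinct vertices $x_n,y_n$ ($n\in\en$) and edges $\{x_m,y_n\}$ for $m\ne n$. It is connected, and its shortest-path metric is uniformly discrete. The vertices $x_n$ and $y_n$ are not adjacent and have no common neighbour, while $x_n,y_k,x_l,y_n$ is a path if $n,k,l$ are distinct. So $\mu_n=\delta_{x_n}-\delta_{y_n}$ has norm $3$. On the other hand,
$$\norm{\mu_m+\mu_n}\le d(x_m,y_n)+d(x_n,y_m)=2,\qquad m\ne n.$$
Thus, given $f\in B_{\Lip_0(M)}$, each of the inequalities $\ip f{\mu_n}>1$ and $\ip f{\mu_n}<-1$ holds for at most one $n$. The sequence $\mu_1,-\mu_1,\mu_2,-\mu_2,\dots$ therefore has $\operatorname{ca}=6$ and $\delta\le2$, so $\F(M)$ is not $c$-Schur for any $c<3$.
\end{proof}

\begin{remark}
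Uniform discreteness entered only through the bound $d(x_{n,i},y_{n,i})\ge\theta$. So let $M$ be any pointed metric space, let $\theta>0$, and let each $\gamma_n$ be a convex combination of molecules whose two points are at distance at least $\theta$. Applying \eqref{eq:final} along a subsequence on which the norms tend to their upper limit, and letting $\ep\to0$, we obtain
$$\limsup_n\norm{\gamma_n}\le3\sup\Big\{\limsup_n\ip f{\gamma_n}\setsep f\in B_{\Lip_0(M)}\Big\}.$$
The argument gives no control of molecules whose two points approach each other. In particular, it does not decide whether $\F(M)$ is $3$-Schur for every complete purely $1$-unrectifiable $M$, as asked in \cite[Question 1.2]{CK}.
\end{remark}

\end{document}
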